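\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\End}{\mathcal{E}\mathrm{nd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{On the Exactness of Trace Forms on Moduli Spaces of Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In \cite{R} Ran proved that \emph{trace forms} are closed. The setting is a compact complex space $X$ and a manifold $M$ parametrizing a deformation of a simple, unobstructed bundle $E$ on $X$. The trace form is the $H^2(\OO_X)$-valued 2-form $\tau$ on $M$ given by the Kodaira--Spencer map and the pairing
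$$H^1(\End E)\times H^1(\End E)\to H^2(\OO_X),\qquad (u,v)\mapsto \tr(u\cup v).$$
Its prototype is Mukai's symplectic form \cite{Mk}. Here we replace Ran's necessary condition by a necessary and sufficient one, allowing $M$ to have arbitrary singularities. On such spaces closed forms need not be locally exact, and exactness turns out to be the right condition.

We first show that $\tau$ is locally exact, with no hypothesis on $M$ or $E$ (Theorem 3.1). Our main results are two converses. In the first, $X$ is a fixed projective manifold. If $X$ is a surface, then on any germ of a complex space \emph{the trace forms are precisely the exact $H^2(\OO_X)$-valued 2-forms}. In higher dimension this remains true on every Artinian base, and its truth on all germs is equivalent to the Lefschetz standard conjecture in degree 2 for $X$ (Theorem 3.2).

The second converse concerns the moduli space itself. \emph{Every algebraic germ, together with the derivative of any algebraic 1-form, is the moduli germ of a simple rank 2 bundle on a projective surface, together with a component of its trace form.} The surface may be taken smooth and the bundle stable if the form is prescribed only to a finite order, however high (Theorem 3.3). This restriction cannot be removed: there is a closed polynomial 2-form on $\C^4$ which occurs on no moduli space of simple bundles over a projective manifold (Theorem 3.4).

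For sheaves on projective manifolds, Kuznetsov--Markushevich \cite{KM} and Bottacin \cite{Bo} extended closedness to forms with values in $H^q(\Omega^p_X)$, on the smooth locus of the moduli space. Theorem 3.1 covers those forms too. Singular algebraic moduli spaces carry closed forms in the derived sense by \cite{PTVV}, and on Artinian bases a primitive for $\tau$ is implicit in Bloch's work on $K_2$ \cite{Bl}. So for projective $X$, Theorem 3.1 is close to known results, and the main new content lies in the converses. The link with the standard conjecture is due to Charles \cite{C}, whose criterion concerns the value of $\tau$ at one point. The Artinian case of Theorem 3.2 rests on Goodwillie's theorem \cite{G}. If the form is forgotten, Theorem 3.3 is a statement of the ``Murphy's law'' type introduced by Vakil \cite{V}; our concern is with the form.

\section{Calculus on Singular Spaces}

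\subsection{Closed and Exact Forms}

Complex spaces may be non-reduced. If $M$ is defined by an ideal $I$ in an open set $U\subset\C^q$, then $\Omega_M^\bullet$ is the quotient of $\Omega_U^\bullet$ by the ideal generated by $I$ and $dI$. We write $\m$ for the maximal ideal of a germ $(M,0)$. A \emph{fat point} is the spectrum of a local Artin $\C$-algebra of finite dimension. On a germ, the exact 2-forms with values in a finite-dimensional vector space $H$ are the finite sums
\begin{equation}\label{exact}
\sum w_i\,da_i\wedge db_i,\qquad w_i\in H,\quad a_i,b_i\in\m .
\end{equation}

That the Poincar\'e lemma can fail is due to Reiffen \cite{Re}. Here is an example in degree 2. Let $f=x^4+y^4+z^4+xyz$, and let $M\subset(\C^3,0)$ be defined by $I=(f)$ or by $I=(f)+(x,y,z)^6$. A form $\omega$ on $\C^3$ with $d\omega=f\,dx\wedge dy\wedge dz$ is closed on $M$. If it were exact on $M$, it would lie in $d\Omega^1+I\Omega^2$, so $f$ would be a sum of first partial derivatives of elements of $I$. Now let $\ell$ be the functional taking the value $7$ on $xyz$, the value $-2$ on $x^4,y^4,z^4$, and $0$ on the other monomials. For a monomial $\mu$, the derivative $\partial_x(\mu f)$ involves one of these four monomials only if $\mu=x$, and
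$$\ell(\partial_x(xf))=\ell(5x^4+y^4+z^4+2xyz)=0.$$
By symmetry $\ell$ kills all first partial derivatives of elements of $I$. But $\ell(f)=1$, so $\omega$ is not exact on $M$.

\subsection{Trace Forms}

A vector bundle $\E$ on a complex space $Y$ has an Atiyah class $\mathrm{at}(\E)\in H^1(\End\E\otimes\Omega^1_Y)$, and we put
$$s_k(\E)=\tr(\mathrm{at}(\E)^k)\in H^k(Y,\Omega^k_Y).$$
These classes commute with pullback and are additive in exact sequences (cf.\ \cite[\S10.1]{HL}).

Let $X$ be compact. For coherent sheaves $\F$ on $X$ and $\mathcal G$ on $M$, the K\"unneth formula \cite{Ka} gives
\begin{equation}\label{kun}
H^q(X,\F)\otimes_\C\mathcal G_0\ \cong\ H^q\bigl(X\times\{0\},\F\boxtimes\mathcal G\bigr),
\end{equation}
where on the right the sheaf is restricted topologically. By a \emph{family} over $M$ we mean a vector bundle $\E$ on $X\times M$. For $k=p+j$, the class $s_k(\E)$ has a component
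$$\tau^{p,j}(\E)\in H^{k}(X,\Omega^p_X)\otimes\Gamma(M,\Omega^j_M),$$
and the \emph{trace form} is $\tau(\E)=\tau^{0,2}(\E)$. The $\Omega^1_M$-component of the Atiyah class is the Kodaira--Spencer class. So, up to a factor $\pm2$ which will be immaterial, $\tau$ is the form of the introduction. Similarly, the $\tau^{p,j}$ are constant multiples of the forms in \cite{KM}, \cite{Bo}. In \cite[\S3]{R} the traceless part of the Kodaira--Spencer class is used. This gives $\tau(\E)-\tau(\det\E)/\mathrm{rk}\,\E$, which equals $\tau(\E)$ when the determinant is constant.

The form $\tau$ is additive, commutes with pullback in $X$ and in $M$, and vanishes on constant families. It is unchanged by dualizing $\E$ or by twisting with a line bundle from $X$. It is algebraic if $X$ is projective and the family is algebraic.

\begin{lemma}\label{top}
For a vector bundle $\E$ on any complex space $Y$, the image of $s_k(\E)$ in $\HH^{2k}(Y,\Omega_Y^{\le k})$ comes from $H^{2k}(Y,\C)$.
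\end{lemma}

\begin{proof}
We use Grothendieck's construction of Chern classes in the four graded rings
$$\bigoplus_k H^{2k}(Y,\C)\to\bigoplus_k\HH^{2k}(\Omega_Y^\bullet)\leftarrow\bigoplus_k\HH^{2k}(\Omega_Y^{\ge k})\to\bigoplus_kH^k(\Omega_Y^k).$$
A line bundle has compatible first Chern classes in them, given by $d\log$ and by the exponential sequence with kernel $2\pi i\mathbb Z$.

Let $\pi:P=\PP(\E)\to Y$ and $r=\mathrm{rk}\,\E$. Since $\pi$ is locally a product, \eqref{kun} shows that the powers of $c_1(\OO(1))$ induce isomorphisms $\bigoplus_{i<r}\Omega_Y^{k-i}[-i]\cong R\pi_*\Omega^k_P$. Thus the projective bundle formula holds in the fourth ring. It follows in the second and third by filtering by degree, and in the first it is the Leray--Hirsch theorem. Hence $\E$ has compatible Chern classes in all four rings.

In the fourth ring, the $k$-th Newton polynomial in these classes is $\pm s_k(\E)$, as one sees on the flag bundle, where pullback is injective. So $s_k(\E)$ lifts to a class in $\HH^{2k}(\Omega_Y^{\ge k})$ whose image in $\HH^{2k}(\Omega_Y^\bullet)$ comes from $H^{2k}(Y,\C)$. Now project $\Omega_Y^\bullet$ onto $\Omega_Y^{\le k}$.
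\end{proof}

\subsection{Sums of Pullbacks}

The following is the classical local argument for Jacobi inversion, carried out with a parameter.

\begin{lemma}\label{jac}
Let $\sigma$ be a holomorphic 2-form on a possibly disconnected manifold $S$, with values in a vector space $H$ of dimension $g$. Suppose that the values of $\sigma$ span $H$. Then for every $w\in H$ there are holomorphic germs $f_1,\dots,f_g:(\C^2,0)\to S$ with
$$\sum f_i^*\sigma=w\,dx\wedge dy.$$
\end{lemma}

\begin{proof}
Choose germs $e_i:(\C^2,0)\to S$ such that $e_i^*\sigma=h_i\,dx\wedge dy$, where $h_1(0),\dots,h_g(0)$ is a basis of $H$. By the implicit function theorem there are holomorphic functions $\phi_i(x,y)$, vanishing at $0$, with
$$\sum_i\int_0^{\phi_i(x,y)}h_i(x,t)\,dt=yw.$$
Differentiating in $y$ gives $\sum h_i(x,\phi_i)\,\partial_y\phi_i=w$. Take $f_i=e_i(x,\phi_i(x,y))$.
\end{proof}

\section{Extensions and Universal Deformations}

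Varieties are integral. A simple bundle $E$ on a projective variety has a universal deformation with constant determinant, whose base we denote by $\Def(E)$. By \cite[Theorem 7.4]{AK} it is the germ of an algebraic family over a scheme of finite type. Its tangent space is $H^1(\mathfrak{sl}(E))$, its obstructions lie in $H^2(\mathfrak{sl}(E))$, and universality can be tested on fat points.

We begin by noting that simplicity places no restriction on trace forms. The device used is the familiar kernel of an evaluation map.

\begin{lemma}\label{simple}
Let $X$ be a normal projective variety of dimension $\ge2$, and $\F$ a family over a germ $M$. There is a family $\mathcal K$ over $M$, with simple central fibre and constant determinant, such that $\tau(\mathcal K)=-2\tau(\F)$.
\end{lemma}

\begin{proof}
Replace $\F$ by $\F\oplus\F^*$, which doubles $\tau$ and makes the determinant constant. Let $F$ be the central fibre. Since $\Hom(F,F)$ is finite-dimensional, there are distinct points $x_1,\dots,x_n$, $n\ge2$, and nonzero functionals $\ell_i$ on the fibres $F|_{x_i}$, such that the only endomorphism $\psi$ with $\ell_i\circ\psi(x_i)=0$ for all $i$ is zero. After an ample twist we may assume that
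$$H^1(F)=H^0(F^*)=H^1(F^*)=0$$
(by Serre and Enriques--Severi--Zariski), and that sections of $F$ take arbitrary values at any $n+1$ points.

Let $V\subset H^0(F)$ be the kernel of $\ell(s)=\sum\ell_i(s(x_i))$. Then $V$ generates $F$: having prescribed $s(x)$, we can achieve $\ell(s)=0$ by adjusting the value at some $x_i\ne x$. As $H^1(F)=0$, evaluation extends to a surjection $V\otimes\OO_{X\times M}\to\F$. Its kernel $\mathcal K$ has constant determinant and the required trace form.

The central fibre $K$ satisfies $\Hom(K,\OO_X)=V^*$. So any endomorphism of $K$ extends to $V\otimes\OO_X$, and induces an endomorphism $\psi$ of $F$ preserving $V$. Then $\ell\circ\psi=c\ell$ for a scalar $c$. Hence $\ell_i\circ(\psi(x_i)-c)=0$ for all $i$, and $\psi=c$. Thus $K$ is simple.
\end{proof}

We turn to the construction of universal families. Let $C$ be a smooth or cuspidal plane cubic, $C^\circ$ its smooth locus, and $o\in C^\circ$. The map $z\mapsto\OO(o-z)$ identifies $C^\circ$ with $\mathrm{Pic}^0(C)$, which is an elliptic curve or the additive group. Put
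$$Y=C^n,\qquad G=(C^\circ)^n,$$
and write $o$ also for the origin of $G$.

\begin{proposition}\label{real}
Let $Z\subset G$ be a closed subscheme containing $o$, and $\sigma$ a translation-invariant 2-form on $G$. There are a projective surface $X$, a simple rank 2 bundle $E$ on $X$, a functional $\eta$ on $H^2(\OO_X)$, and an isomorphism $\Def(E)\cong(Z,o)$ taking $\eta\circ\tau$ to $\sigma|_Z$. If $C$ is smooth, $X$ can be taken smooth and $E$ slope-stable.
\end{proposition}

\begin{proof}
For a point $z=(z_i)$ of $G$, with values in any scheme, put $D_z=\sum\mathrm{pr}_i^*(z_i)$ and $P_z=\OO_Y(D_o-D_z)$. The ring $H^*(\OO_Y)$ is an exterior algebra on classes $\xi_1,\dots,\xi_n$ coming from the factors. The bundles $P_z$ form a family $\mathcal P$ over $G$, which at $o$ is the universal deformation of $\OO_Y$. Its Kodaira--Spencer class is $\sum\xi_i\otimes dt_i$, where the $dt_i$ are nonzero invariant forms on the factors. Therefore
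\begin{equation}\label{poinc}
\tau(\mathcal P)=\pm2\sum_{i<j}\xi_i\xi_j\;dt_i\wedge dt_j .
\end{equation}

\emph{Step 1: $Z$ as a jumping locus.} For $m\ge1$ put $U_m=H^0(\OO_C(m))$, and define a bundle $Q_m$ on $C$ by
$$0\to\OO(-m)\to U_m^*\otimes\OO\to Q_m\to0 .$$
As $\omega_C$ is trivial, $H^1(\OO(-m))\to U_m^*\otimes H^1(\OO)$ is bijective by duality. So $H^0(Q_m)=U_m^*$ and $H^1(Q_m)=0$. Let $T=\Spec A$ and $z:T\to C^\circ$. The cohomology of $Q_m(-z)$ on $C\times T$ is computed by the surjection $U_m^*\otimes A\to z^*Q_m$. Hence it is $z^*\OO(-m)$, in degree $0$.

For $f\in U_d$, the transpose $U_{d+1}^*\to U_1^*$ of multiplication by $f$ restricts to $f:\OO(-d-1)\to\OO(-1)$. It thus induces a map $Q_{d+1}\to Q_1$, depending linearly on $f$.

Choose equations $f_1,\dots,f_s\in U_d^{\otimes n}$ for $Z$, with $d,s\ge1$, and put $\tilde Q_m=Q_m^{\boxtimes n}$. By multilinearity the $f_i$ give a map of bundles on $Y$,
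$$\phi:\tilde Q_{d+1}\to\tilde Q_1^{\oplus s}.$$
Trivialize $\OO(1,\dots,1)$ on a neighbourhood of $o$ in $G$, and let $z$ map $T$ into that neighbourhood. By the K\"unneth formula over $A$, the cohomology of $\tilde Q_m(-D_z)$ on $Y\times T$ is $A$, in degree $0$. The map $A\to A^s$ induced by $\phi$ is $(f_1(z),\dots,f_s(z))$.

Let $\epsilon$ generate $H^1(\PP^1,\OO(-2))$, and let
$$0\to\tilde Q_1^{\oplus s}\boxtimes\OO(-2)\to J\to\tilde Q_{d+1}\boxtimes\OO\to0$$
be the extension on $Y\times\PP^1$ with class $\phi\otimes\epsilon$. Then $H^0(J(-D_z))$ is the kernel of the above map $A\to A^s$. Let $W_0=\PP(J)$, with $\OO(1)$ having direct image $J$, and put
$$W=W_0\times\PP^1,\qquad L=\OO_{W_0}(1)(-D_o),\qquad N=L\boxtimes\OO(-2).$$
On $W\times T$ we obtain, naturally in $T$,
\begin{equation}\label{jump}
H^0(N\otimes P_z)=0,\qquad H^1(N\otimes P_z)=\{a\in A: af_i(z)=0\text{ for all }i\}.
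\end{equation}
Since $\mathrm{rk}\,J\ge2$ and $N^{-1}$ restricts to $\OO(-1)$ on the fibres of $\PP(J)$, we also have
\begin{equation}\label{van}
H^*(W,N^{-1})=0.
\end{equation}
The variety $W$ is a tower of projective bundles over $Y$. So it is Cohen--Macaulay, it is smooth if $C$ is, and $H^*(\OO_W)=H^*(\OO_Y)$. In particular $\mathcal P$ is also the universal deformation of $\OO_W$.

\emph{Step 2: the universal family.} Let $Z'$ be a small affine neighbourhood of $o$ in the inverse image of $Z$ under doubling. Doubling is \'etale, so it identifies $(Z',o)$ with $(Z,o)$. Apply \eqref{jump} to the point $2z$, where $z:Z'\to G$ is the inclusion. The element $a=1$ defines an extension
$$0\to N\otimes P_z\to\E\to P_z^{-1}\to0$$
on $W\times Z'$, with constant determinant $N$. Its central fibre $E$ is a non-split extension of $\OO$ by $N$.

By \eqref{van}, an endomorphism of $E$ preserves $N$. It acts on $N$ and on $\OO$ by scalars, which agree because the extension is non-split. As $H^0(N)=0$, the endomorphism is scalar. So $E$ is simple.

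Let $\E'$ be a deformation of $E$ with constant determinant over a fat point $T=\Spec A$. By \eqref{van}, $\Hom(N,\OO)=\mathrm{Ext}^1(N,\OO)=0$, so the quotient $E\to\OO$ extends uniquely to an invertible quotient of $\E'$. This quotient is $P_z^{-1}$ for a unique $z:T\to G$ centred at $o$, and the kernel is then $N\otimes P_z$. By \eqref{jump} the extension class is an element $a\in A$ with $af_i(2z)=0$ for all $i$. It is a unit, since $E$ is non-split. Thus $z$ factors through $Z'$, and after rescaling $a$ to $1$ we get $\E'\cong z^*\E$. The map $z$ is unique because the quotient is. This proves $\Def(E)=(Z',o)$. By additivity,
\begin{equation}\label{twice}
\tau(\E)=2\,\tau(\mathcal P)|_{Z'} .
\end{equation}

\emph{Step 3: stability.} Suppose $C$ smooth. Let $e=\dim W_0$, let $h$ be an ample class on $W_0$, and let $h'$ be the class of a point on the last factor $\PP^1$. Polarize $W$ by $h+\rho h'$, with $\rho>0$ rational. Then
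$$\deg_\rho N=e\rho\,(L\cdot h^{e-1})-2h^e .$$
The bundle $L$ is nontrivial, and it has a nonzero section because $o\in Z$. So $L\cdot h^{e-1}>0$, and $\deg_\rho N$ increases through $0$ at some rational $\rho_0>0$.

The degree of an effective divisor is non-decreasing in $\rho$. Hence there is $c>0$ such that every nonzero effective divisor has degree $\ge c$ for all $\rho\ge\rho_0/2$. Choose $\rho$ in this range with $-2c<\deg_\rho N<0$. An invertible subsheaf of $E$ either lies in $N$ or is isomorphic to $\OO(-D)$ with $D$ effective, and $D\ne0$ as $E$ is non-split. In both cases its degree is less than $\frac12\deg_\rho N$. So $E$ is stable.

\emph{Step 4: passage to a surface.} Suppose $\dim W\ge3$, and let $W'$ be a general hypersurface of high degree. It is again a Cohen--Macaulay variety. If $W$ is smooth then so is $W'$, and $E|_{W'}$ is stable by the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL}.

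By duality and Serre vanishing, $H^i(W,\End E(-W'))=0$ for $i\le2$. So for both $\OO$ and $\mathfrak{sl}(E)$, restriction to $W'$ is bijective on $H^0$ and $H^1$ and injective on $H^2$. Thus $E|_{W'}$ is simple. The map $\Def(E)\to\Def(E|_{W'})$ is bijective on tangent spaces and injective on obstruction spaces, hence an isomorphism.

Repeating this, we reach a surface $X$ on which $\E$ is still universal, and on which the $\xi_i\xi_j$, $i<j$, are still linearly independent. By \eqref{poinc} and \eqref{twice}, some functional $\eta$ gives $\eta\circ\tau=4\sigma|_{Z'}$. This is the pullback of $\sigma|_Z$ under doubling.
\end{proof}

\section{Exact 2-forms}

We start with the necessary condition, which holds in all degrees.

\begin{theorem}\label{A}
Let $X$ be a compact complex space, $M$ any complex space, and $\E$ a vector bundle on $X\times M$. Then $\tau(\E)$, and more generally $\tau^{0,j}(\E)$ for every $j\ge1$, is locally exact on $M$. If the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$, for instance if $X$ is a K\"ahler manifold, then all $\tau^{p,j}(\E)$ with $j\ge1$ are locally exact.
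\end{theorem}

\begin{proof}
Fix $0\in M$, and put $\Lambda^\bullet=\Omega^\bullet_{M,0}$ and $k=p+j$. By \eqref{kun}, the map of complexes of sheaves on $X$
$$(\Omega^\bullet_X\otimes_\C\Lambda^\bullet)^{\le k}\to\Omega^{\le k}_{X\times M}\big|_{X\times\{0\}}$$
is an isomorphism on the cohomology of each term, hence on hypercohomology. By Lemma \ref{top}, the class defined by $s_k(\E)$ in $\HH^{2k}$ of the left side comes from $H^{2k}(X,\C)$.

Let $\lambda:\Lambda^j\to\C$ be any linear functional vanishing on $d\Lambda^{j-1}$. It defines a map of complexes
$$1\otimes\lambda:(\Omega^\bullet_X\otimes_\C\Lambda^\bullet)^{\le k}\to\Omega_X^{\le p}[-j],$$
which kills the constant sheaf $\C$ because $j\ge1$. Consequently $(1\otimes\lambda)\tau^{p,j}$ lies in the kernel of
$$H^k(X,\Omega_X^p)\to\HH^{k+p}(X,\Omega_X^{\le p}).$$
This map is the identity for $p=0$, and it is injective for all $p$ if the spectral sequence degenerates. In either case $(1\otimes\lambda)\tau^{p,j}=0$ for every $\lambda$. This means that $\tau^{p,j}\in H^k(X,\Omega^p_X)\otimes d\Lambda^{j-1}$.
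\end{proof}

Applied to $\E$ and $\det\E$, this contains \cite[Theorem 3.1]{R}, and by \S1.1 its conclusion is strictly stronger than closedness. It extends by additivity to flat families of coherent sheaves on a projective manifold, since these have finite locally free resolutions locally on $M$.

Next we fix $X$. Say that \emph{the converse holds over a germ $M$} if the trace forms of families over $M$, with simple central fibre and constant determinant, are precisely the exact $H^2(\OO_X)$-valued 2-forms on $M$. Recall that the Lefschetz standard conjecture in degree 2, for a projective $n$-fold $X$, asserts that the inverse of the hard Lefschetz isomorphism $H^2(X,\mathbb Q)\to H^{2n-2}(X,\mathbb Q)$ is induced by an algebraic cycle. It is trivial for surfaces and known for abelian varieties (see \cite{C}).

\begin{theorem}\label{B}
Let $X$ be a normal projective variety of dimension $\ge2$.

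\textup{(a)} The converse holds over every fat point.

\textup{(b)} If $X$ is smooth, the following are equivalent: the converse holds over every germ of a complex space; it holds over $(\C^2,0)$; $X$ satisfies the Lefschetz standard conjecture in degree 2.

In particular the converse holds over every germ when $X$ is a smooth projective surface or an abelian variety.
\end{theorem}

\begin{proof}
By Theorem \ref{A}, Lemma \ref{simple}, \eqref{exact} and additivity, the converse holds over $M$ as soon as every form $w\,da\wedge db$, with $w\in H^2(\OO_X)$ and $a,b\in\m$, is the trace form of some family.

(a) Put $Y=X\times M$, a projective scheme. Let $\mathcal C_\bullet$ be the sheafified Hochschild complex of $\OO_Y$ over $\mathbb Q$. Let $HH_i(Y)=\HH^{-i}(Y,\mathcal C_\bullet)$, and let $HN_i(Y)$ be negative cyclic homology. Goodwillie's theorem \cite{G}, in its form for schemes \cite[\S4]{CHSW}, says that the fibre of the Chern character $ch:K\to HN$ is invariant under nilpotent thickenings in characteristic $0$. As $X$ is a retract of $Y$, this gives an isomorphism
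\begin{equation}\label{good}
ch:\ker\bigl(K_0(Y)\to K_0(X)\bigr)\xrightarrow{\ \sim\ }\ker\bigl(HN_0(Y)\to HN_0(X)\bigr).
\end{equation}
The maps
$$\mu:\mathcal C_i\to\Omega^i_Y,\qquad a_0\otimes\dots\otimes a_i\mapsto \tfrac1{i!}\,a_0\,da_1\wedge\dots\wedge da_i,$$
kill Hochschild boundaries and carry Connes' operator $B$ to $d$ \cite[\S2.3]{L}. We also write $\mu$ for the resulting map $HN_0(Y)\to HH_0(Y)\to H^2(Y,\Omega^2_Y)$.

We claim that $\mu\circ ch=c\,s_2$ on $K_0$ of all projective schemes, for one constant $c$. Both maps are additive and functorial. Since $1-[\OO(1)]$ is nilpotent, the class of a bundle is an integral combination of the classes of its globally generated twists. So it suffices to treat the tautological quotient bundle on a Grassmannian. Pullback to the flag variety is injective on $H^2(\Omega^2)$. There the bundle becomes a sum of line bundles in $K_0$, hence a combination of globally generated ones. We are reduced to $\OO(1)$ on $\PP^n$, $n\ge2$. Here $H^2(\Omega^2)$ is a line spanned by $s_2(\OO(1))$, compatibly with linear embeddings, and the claim follows.

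Now $g\mapsto ga\otimes b$ is a map of complexes $\OO_X[1]\to\mathcal C_\bullet$. It sends $w$ to a class $\alpha\in HH_{-1}(Y)$ which restricts to zero on $X$. Connes' operator gives a class $B\alpha\in HN_0(Y)$, also restricting to zero. By \eqref{good}, $B\alpha=ch(\gamma)$ for some $\gamma\in K_0(Y)$. Then $c\,s_2(\gamma)=\pm d(w\,a\,db)$, so
$$c\,\tau(\gamma)=\pm w\,da\wedge db.$$
Since $w$ is arbitrary, every form $w\,da\wedge db$ equals $\tau(\F_1)-\tau(\F_2)$ for some bundles $\F_1,\F_2$ on $Y$. Write $\F_2$ as a quotient of a constant family, with kernel $\F_3$. Then the form is $\tau(\F_1\oplus\F_3)$.

(b) Charles \cite[Theorem 1]{C} proves that the conjecture holds for $X$ if and only if there are a smooth quasi-projective variety $S$, a point $s\in S$, and a codimension 2 cycle on $X\times S$ whose class induces a surjection $\bigwedge^2T_sS\to H^2(\OO_X)$. The second Chern characters of vector bundles span $CH^2(X\times S)_{\mathbb Q}$, and families over $S_1$ and $S_2$ can be added over $S_1\times S_2$. So the conjecture is equivalent to the following statement.
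\begin{itemize}
\item[$(*)$] The values of the trace forms of algebraic families over smooth varieties span $H^2(\OO_X)$.
\end{itemize}

Assume $(*)$. Apply Lemma \ref{jac} to the disjoint union of finitely many such varieties, and take the direct sum of the pulled-back families. This gives a family over $(\C^2,0)$ with trace form $w\,dx\wedge dy$. Its pullback by $(a,b):M\to\C^2$ has trace form $w\,da\wedge db$. So the converse holds over every germ.

Finally, assume the converse over $(\C^2,0)$. Given $w$, take a family over a small ball with trace form $w\,dx\wedge dy$. After a twist it is a quotient of a trivial bundle. It is therefore pulled back by a holomorphic map $g$ to the open part of a Quot scheme parametrizing locally free quotients. Let $S$ be the reduced Zariski closure of the image of $g$. Some point of the ball maps to the smooth locus of $S$, so $w$ is a value of the trace form of an algebraic family over that locus. Thus $(*)$ holds.
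\end{proof}

We come to universal families. On a projective variety, the germ $\Def(E)$ is algebraic and $\tau$ is exact. To any finite order these are the only constraints on the pair $(\Def(E),\eta\circ\tau)$, already for rank 2 bundles on smooth surfaces.

\begin{theorem}\label{C}
Let $M$ be an affine scheme of finite type over $\C$, let $0\in M$, and let $\theta$ be a holomorphic 1-form on the germ $(M,0)$.

\textup{(a)} If $\theta$ is algebraic, there are a projective surface $X$, a simple rank 2 bundle $E$ on $X$, a functional $\eta$ on $H^2(\OO_X)$, and an isomorphism $\Def(E)\cong(M,0)$ under which
$$\eta\circ\tau=d\theta .$$

\textup{(b)} For any $\theta$ and any $m\geq1$, there are such data with $X$ smooth, $E$ slope-stable, and
$$\eta\circ\tau\equiv d\theta\pmod{\m^m\Omega^2_M}.$$
In particular, if $M$ is a fat point, the 2-forms on $M$ which arise in this way from smooth surfaces are precisely the exact ones.
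\end{theorem}

\begin{proof}
Embed $M$ in $\C^q$, with coordinates $x_i$ vanishing at $0$, and write $d\theta=\sum_{i=1}^qda_i\wedge dx_i$ with $a_i\in\m$. We apply Proposition \ref{real} with $\sigma=\sum_{i=1}^q dt_i\wedge dt_{q+i}$.

(a) Take $C$ cuspidal and $n=2q$, so that $G=\C^{2q}$ with linear coordinates $t_i$. The $a_i$ may be taken to be polynomials. Then $(a,x)$ embeds $M$ as a closed subscheme $Z\subset G$, and $\sigma|_Z=d\theta$.

(b) Take $C$ smooth and $n=3q$. Let $t$ be the analytic coordinate at $o\in C$ obtained by integrating the invariant form. Let $u$ be a rational function on $C$ which is a local coordinate at $o$, and write $u=g(t)$. Choose polynomials $\tilde a_i$ and $\tilde x_i$ congruent to $g(a_i)$ and $g(x_i)$ modulo $\m^{m+1}$. Then $(\tilde a,\tilde x,x)$ is a closed embedding of $M$ in $\C^{3q}$.

The map $(u,\dots,u)$ is \'etale from a Zariski neighbourhood of $o\in G$ to $\C^{3q}$. Let $Z$ be the closure in $G$ of the inverse image of $M$. Then $(Z,o)\cong(M,0)$, and on this germ $t_i\equiv a_i$ and $t_{q+i}\equiv x_i$ modulo $\m^{m+1}$, for $i\le q$. Hence $\sigma|_Z\equiv d\theta$ modulo $\m^m\Omega^2_M$.
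\end{proof}

One would like to combine (a) and (b), with a smooth surface and equality of forms. This is impossible, even in the unobstructed setting of \cite{R} and even if $X$ may have any dimension. On $\C^4$, with coordinates $x,y,u,v$, put
$$\Pi=uv(u-v)\bigl(u-(2+x)v\bigr)\bigl(u-(3+y)v\bigr).$$
Choose a polynomial $F$ with $\partial F/\partial u=\Pi$, and let
$$\omega=d(x\,dy+F\,dv).$$

\begin{theorem}\label{D}
There are no projective manifold $X$, simple bundle $E$ on $X$, and functional $\eta$ on $H^2(\OO_X)$ for which $(\Def(E),\eta\circ\tau)$ is analytically isomorphic to the germ of $(\C^4,\omega)$ at $0$.
\end{theorem}

\begin{proof}
Suppose otherwise. Then $\Def(E)$ is the germ at a point $s$ of a smooth fourfold $S$ carrying an algebraic family. The form $\eta\circ\tau$ is algebraic on $S$, and it equals $\omega$ in analytic coordinates $x,y,u,v$ at $s$. We show first that $x$ and $y$ are algebraic along the surface $u=v=0$.

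We have $\omega\wedge\omega=2\Pi\,dx\wedge dy\wedge du\wedge dv$. So near $s$, the algebraic divisor $\Delta$ of $(\eta\circ\tau)^2$ consists of five smooth hypersurfaces, meeting pairwise transversally along $u=v=0$. Its singular locus $\Sigma$ is algebraic, and near $s$ it is this surface. Shrink $S$ so that $\Sigma$ is smooth and irreducible.

The projectivized normal cone of $\Sigma$ in $\Delta$ is an algebraic subscheme of the $\PP^1$-bundle $\PP(N_{\Sigma/S})$. Over an analytic neighbourhood of $s$ it consists of the five disjoint sections
$$u/v=0,\quad\infty,\quad1,\quad2+x,\quad3+y.$$
It is therefore finite \'etale over a Zariski neighbourhood of $s$, and the five sections become algebraic on a connected affine \'etale neighbourhood $\Sigma'$ of $s$ in $\Sigma$. Taking cross-ratios shows that $x$ and $y$ are regular functions on $\Sigma'$. Moreover $\eta\circ\tau=dx\wedge dy$ on $\Sigma'$, since this holds near $s$.

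Now we use the fact that forms induced by algebraic families extend to compactifications, as in Mumford's work on 0-cycles \cite{Mu}. Let $\bar\Sigma$ be a smooth projective compactification of $\Sigma'$. The family on $X\times\Sigma'$ extends to a coherent sheaf on the projective manifold $X\times\bar\Sigma$, and this sheaf has a finite resolution by vector bundles. By additivity, $dx\wedge dy$ extends to a holomorphic 2-form on $\bar\Sigma$. Hence
$$\int_{\Sigma'}dx\wedge dy\wedge d\bar x\wedge d\bar y<\infty .$$
But $(x,y):\Sigma'\to\C^2$ is dominant. Its image contains a dense Zariski open set, which has infinite volume. This is a contradiction.
\end{proof}

\begin{remark}
We have not proved the converse over all germs for every projective manifold of dimension $\ge3$. By Theorem \ref{B}(b), to do so would be to prove the Lefschetz standard conjecture in degree 2. Theorem \ref{B}(a) shows that there is no obstruction at any finite order: for every $m$, the form $w\,dx\wedge dy$ is a trace form on the $m$-th infinitesimal neighbourhood of $0\in\C^2$. The bundle used there is allowed to depend on $m$.
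\end{remark}

\end{document}
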